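\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{All-multiplicity stress-tensor correlation functions\\
of strongly coupled conformal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading long-wavelength limit of every connected
Schwinger--Keldysh $n$-point function of the stress tensor, at generic
momenta, for a conformal fluid dual to Einstein gravity. Earlier gravity
calculations that include thermal noise stop at $n=3$. All the correlators
follow from a local action that has no free coefficient and is exactly
quadratic in the logarithm of the ratio of the two boundary metrics. At zero
spatial momenta, and also at zero frequencies, the time-ordered $2n$-point
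function of $T_{xy}$ is given by a Bessel polynomial. We obtain the first-order
correction, again for all $n$, in Gauss--Bonnet gravity and in
$\mathcal N=4$ super-Yang--Mills theory at finite 't~Hooft coupling, and we
evaluate the tensor four-point function explicitly. The quadratic and cubic
terms of the action reproduce the known values of $\eta/s$ and
$\kappa-2\lambda_1$ in all three theories.
\end{abstract}

\section{Introduction}

Under the gauge--gravity duality, a hot and strongly coupled conformal fluid in
four dimensions is described by a black brane in five-dimensional anti-de Sitter
(AdS) space. When the bulk theory is Einstein's, Newton's constant only
normalizes the action. Ratios of stress-tensor correlation functions are
therefore universal, as is the ratio $\eta/s=1/4\pi$ of shear viscosity to
entropy density \cite{PSS}.

Brustein and Medved \cite{BM} proposed that higher-point functions be used to
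tell Einstein gravity from its leading corrections. They considered $2n$-point
functions of $T_{xy}$ at momenta well below the temperature, and kept the
graviton vertices with the largest number of derivatives along the boundary.
Their expressions are quadratic in the momenta for Einstein gravity and contain
a quartic term for Gauss--Bonnet (GB) gravity. That calculation does not include
the horizon, which is the source of thermal noise.

Much has been learned about real-time correlators. The fully retarded ones
follow from the constitutive relations \cite{BHMR,BRSSS}, and retarded
three-point functions have been computed directly \cite{AVWX}. The other
orderings require the Schwinger--Keldysh effective action \cite{CGL}, which
contains noise couplings that the constitutive relations do not fix \cite{JK}.
For a neutral fluid this action has been derived from Einstein gravity to
quadratic order by Blake, Das and Davison \cite{BDD}, and to cubic order by Bu
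and Sun \cite{BS} and by Ammon, Chawla and Virrueta \cite{ACV}. We know of no
derivation beyond cubic order.

The main result of this paper is that, at leading order in the momenta, the
expansion in the number of gravitons can be summed. The sum is a complex
Kasner--AdS geometry, and the correlators are fixed by its monodromy around the
horizon. The generating functional is Eq.~(\ref{action}), closed expressions for
all $n$ are in Eqs.~(\ref{Gt}) and (\ref{Gz}), the corrections are in
Eqs.~(\ref{corr}), (\ref{FGB}) and (\ref{FSYM}), and the four-point function is
Eq.~(\ref{G4}). These correlators are of degree zero in the momenta. In the
hydrodynamic regime they dominate over terms of the kind kept in \cite{BM}.

Several ingredients are borrowed. The real Kasner--AdS metrics are discussed in
\cite{Ren}. Homogeneous solutions, together with a map between two boundaries,
were used in \cite{dBHP,CGLW} to obtain the nonlinear action of a dissipationless
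fluid. We apply that idea on the contour of Glorioso, Crossley and Liu
\cite{GCL}. A similar radial contour appears in the double cone \cite{SSS}, and
wormholes with slightly different couplings on their two boundaries were studied
in \cite{CJ}. For a probe heavy quark, all momentum cumulants were obtained from
a classical string in \cite{RSW}.

We assume classical gravity in the bulk and the real-time prescription of
\cite{GCL}, as do \cite{BS,ACV}.

\section{Review of real-time graviton amplitudes}

Connected correlators in the thermal state $\rho_\beta$, with $\beta=1/T$, are
generated by
\be
e^{iW[g_1,g_2]}={\rm Tr}\left(U[g_1]\,\rho_\beta\,U[g_2]^\dagger\right),
\ee
where $U[g]$ is the evolution operator in the metric $g$. The two stress tensors
are defined by
\be
\delta W=\frac12\int\!\sqrt{-g_1}\;T_1^{\mu\nu}\delta g_{1\mu\nu}
-\frac12\int\!\sqrt{-g_2}\;T_2^{\mu\nu}\delta g_{2\mu\nu}\;.
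\label{dW}
\ee
In equilibrium the enthalpy density is $w_0=sT$, the energy density is $3w_0/4$
and the pressure is $w_0/4$.

To find an $n$-point function, we perturb the flat metrics by $n-1$ plane waves
and extract the term of $T_1$ or $T_2$ that is linear in each of them. Every
nonlinear expression below stands for its expansion in these amplitudes. We call
the $n$ momenta \emph{generic} if the sum $(\Omega,\mathbf q)$ of each nonempty
proper subset obeys
\be
\Omega\neq0\;,\qquad 3\Omega^2\neq q^2\;.
\label{generic}
\ee
No intermediate shear or sound mode is then on shell. The \emph{hydrodynamic
limit} is taken by rescaling all momenta, $k_j\to\varepsilon k_j$, and letting
$\varepsilon\to0$.

Our general result covers all polarizations. For explicit formulas we use the
tensor source $h(t,z)$, with $g_2$ flat and $g_1$ given by
\be
ds^2=-dt^2+dz^2+\cosh h\,(dx^2+dy^2)+2\sinh h\,dx\,dy\;.
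\label{tensor}
\ee
The time-ordered correlators of $T_{xy}$ are defined by
$iW=\sum_n\frac{i^n}{n!}\int G_n\,h^n$, with the momentum-conserving delta
function removed. They include the usual contact terms from the nonlinear
coupling to (\ref{tensor}). A rotation by $\pi$ about the $z$ axis forbids
intermediate shear modes, so for these sources only the second condition in
(\ref{generic}) is needed.

In the bulk we set $16\pi G_5$ and the AdS radius to one and write
$ds^2=d\rho^2+G_{\mu\nu}dx^\mu dx^\nu$. In terms of the matrix
$K=\frac12G^{-1}\partial_\rho G$, the Einstein equations are
\be
\partial_\rho K+K\tr K=4+{\rm Ric}[G]\;,\qquad
(\tr K)^2-\tr K^2=12+R[G]\;,
\label{einstein}
\ee
together with the momentum constraint. The Fefferman--Graham expansion at
$\rho\to+\infty$ determines a solution uniquely from $g_1$ and $T_1$, provided
that $T_1$ is conserved and has the anomalous trace \cite{dHSS}.

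When nothing depends on $x^\mu$, the solution is the Kasner--AdS metric,
\be
G=\sqrt m\,\cosh 2(\rho-\rho_h)\;g_1\,\tau^{2p}\;,\qquad
\tau=\tanh 2(\rho-\rho_h)\;,\qquad e^{4\rho_h}=\frac m4\;.
\label{kasner}
\ee
Here $p$ is a constant matrix, symmetric with respect to $g_1$, with
$\tr p=\tr p^2=1$. Indeed,
\be
K=\tau+2p\,\frac{1-\tau^2}{\tau}\;,\qquad \partial_\rho\tau=2(1-\tau^2)\;,
\label{K}
\ee
and (\ref{einstein}) follows by substitution. Let $\cT$ be the matrix
$(T_1)^\mu{}_\nu$. Comparing with
$G=e^{2\rho}g_1(1+\frac14e^{-4\rho}\,\cT+\cdots)$ gives
\be
\cT=w\left(\tfrac14-p\right),\qquad w=4m=\sqrt{\tfrac43\tr\cT^2}\;.
\label{Tp}
\ee
So every traceless $\cT$ near equilibrium defines one such solution. The black
brane has $p={\rm diag}(1,0,0,0)$ and $w=w_0$.

The prescription of \cite{GCL} is to solve the bulk equations along a radial
contour that leaves boundary 1, encircles the horizon clockwise and returns to
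boundary 2. The blackening factor of the brane is $\tau^2$. In our coordinates
the contour therefore runs from $\rho=+\infty$ to $\rho=-\infty$ below $\rho_h$,
and $\tau$ goes from $1$ to $e^{-i\pi}$. We can take it to be the line
${\rm Im}\,\rho=-\pi/8$, on which the background is regular.

Any perturbation can be put in the above gauge along the whole contour by
integrating from boundary 1. The metric reached at the other end then equals
$g_2$ only up to a Weyl factor and a diffeomorphism $X$, both of which have to be
solved for. We write $\hat g_2=X^*g_2$.

\section{Stress-energy correlation functions}

We first follow the solution (\ref{kasner}) along the contour. Near
$\rho=-\infty$ it has the same form as near $\rho=+\infty$, with the same $m$ and
$p$, but with $g_1$ replaced by $g_1e^{-2\pi ip}$. Since
$\sqrt{-g}\,T^\mu{}_\nu$ is Weyl invariant, this means that
\be
\hat g_2\propto g_1\,e^{-2\pi ip}\;,\qquad
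\sqrt{-\hat g_2}\;\cT_2=\sqrt{-g_1}\;\cT\;,
\label{monodromy}
\ee
where $\cT_2$ is the pulled-back stress tensor of boundary 2.

Let $u$ be the unit timelike eigenvector of $p$, and let
$P^\mu{}_\nu=-u^\mu u_\nu$ be the projector onto it. Define the relative strain
\be
b=\text{traceless part of }\;\tfrac12\log\left(\hat g_2^{-1}g_1\right).
\label{b}
\ee
The projector commutes with $p$ and obeys $e^{2\pi iP}=1$. Also, $p-P$ is
traceless and vanishes in equilibrium. The first relation in (\ref{monodromy})
is thus equivalent to
\be
b=i\pi\,(p-P)\;.
\label{match}
\ee

We now show that the hydrodynamic limit exists for all $n$, and that it is the
unique solution of (\ref{match}), imposed point by point, together with the
conservation of $T_1$. Use $\varepsilon x^\mu$ as boundary coordinates, and write
$X^\mu=x^\mu-\varepsilon^{-1}\xi^\mu(\varepsilon x)$. The pullback $\hat g_2$ is
then independent of $\varepsilon$. The curvature terms in (\ref{einstein}) carry
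a factor $\varepsilon^2$, and the anomaly a factor $\varepsilon^4$. On boundary 2
our time differs from the ingoing time of \cite{GCL} by an imaginary constant of
size $\beta/2$. This multiplies each wave in $g_2$ by a factor
$1+O(\varepsilon)$ that is analytic in $\varepsilon$.

We use induction on the number of waves. Consider the terms linear in each member
of a given set of waves, with total momentum $(\Omega,\mathbf q)$. Suppose that
the terms belonging to all smaller sets are known and are analytic at
$\varepsilon=0$. There are three steps.

First, conservation and the trace condition determine $T_1^{t\mu}$ from known
terms and from the five components of the traceless spatial stress $\Pi_{ij}$.
The matrix to be inverted is that of the linearized Euler equations. Its
determinant is proportional to $\Omega^2(3\Omega^2-q^2)$, which is nonzero by
(\ref{generic}).

Second, these data determine the bulk perturbation. It obeys linear ordinary
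differential equations in $\rho$, with sources built from the lower terms. The
coefficients are analytic in $\varepsilon$ and regular along the contour. The two
ends are regular singular points in the variables $e^{\mp2\rho}$, with exponents
that do not depend on $\varepsilon$. Hence the metric and stress tensor reached
at boundary 2 are analytic in $\varepsilon$. At $\varepsilon=0$ no boundary
derivatives remain in (\ref{einstein}), and the solution is (\ref{kasner}) at
each point.

Third, we match this metric to $\hat g_2$. One equation fixes the Weyl factor.
The other nine are linear equations for the nine unknowns $\xi^\mu$ and
$\Pi_{ij}$, and at $\varepsilon=0$ they reduce to (\ref{match}). The unknown part
of $b$ is the traceless part of $\partial_{(\mu}\xi_{\nu)}$. The unknown part of
$p-P$ is $-\Pi/w_0$, which is purely spatial. So the $t\mu$ components of
(\ref{match}) prescribe
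\be
3\,\partial_t\xi^t-\partial_i\xi^i\qquad\text{and}\qquad
\partial_t\xi^i-\partial_i\xi^t\;.
\ee
This system for $\xi$ again has determinant proportional to
$\Omega^2(3\Omega^2-q^2)$. The remaining five components then give $\Pi_{ij}$.
The $9\times9$ matrix is invertible at $\varepsilon=0$, and so the solution is
unique and analytic near $\varepsilon=0$. This completes the induction. In both
determinants the factor $\Omega^2$ belongs to the shear modes, which tensor
sources do not excite.

The limiting equations follow from the action
\be
\boxed{\;
I=\int d^4x\,\sqrt{-g_1}\;w\left[-\tr(Pb)+\frac{i}{2\pi}\tr b^2\right]\;}
\label{action}
\ee
in which $w$, $u$ and $X$ are independent fields, expanded about $w=w_0$,
$u=\partial_t$ and $X={\rm id}$. To see this, define $p=P-ib/\pi$. This is
Eq.~(\ref{match}), and it implies $\tr p=1$. The bracket in (\ref{action}) equals
$\frac{i\pi}{2}(1-\tr p^2)$, so varying $w$ gives the second Kasner condition.
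Varying $u$ gives $[P,b]=0$, so $u$ is an eigenvector of $p$.

Once these two equations hold, the metrics and $X$ affect $I$ at first order
only through $b$. Then $\delta I=\int\sqrt{-g_1}\,\tr(\cT\delta b)$, with
\be
\cT=w\left(\frac14-P+\frac i\pi\,b\right),
\label{Tb}
\ee
which is Eq.~(\ref{Tp}). Because $\cT$ commutes with $\hat g_2^{-1}g_1$, the
logarithm can be differentiated under the trace:
\be
\delta I=\frac12\int\!\sqrt{-g_1}\;
\tr\left[\cT\left(g_1^{-1}\delta g_1-\hat g_2^{-1}\delta\hat g_2\right)\right].
\ee
This is (\ref{dW}) with the stress tensors of (\ref{monodromy}). Finally, varying
$X$ gives the conservation of $T_2$. That is equivalent to the conservation of
$T_1$, since $I$ is invariant under a common change of coordinates.

We conclude that, in the hydrodynamic limit, $W$ is the stationary value of
(\ref{action}). Every connected $n$-point function, for any polarizations and any
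assignment of the operators to the two branches, is a sum of tree diagrams of
this action. It equals $w_0$ times a universal rational function of degree zero
in the momenta.

The trees can be summed for the sources (\ref{tensor}) in two kinematic regions.
Let $h=h(t)$. The equations are solved by $u=\partial_t$ and a map that changes
only the time, $dX^t/dt=e^{-i\theta}$. The eigenvalues of
$\frac12\log(\hat g_2^{-1}g_1)$ are $(i\theta,h/2,-h/2,0)$. Hence
$\tr(Pb)=3i\theta/4$ and $\tr b^2=h^2/2-3\theta^2/4$, and the $w$ equation gives
\be
\theta(h)=\sqrt{\pi^2+\tfrac23h^2}-\pi\;.
\label{theta}
\ee
Boundary 2 is flat, so its energy density stays equal to $3w_0/4$. By
(\ref{monodromy}) and (\ref{Tb}),
\be
\cT^t{}_t=-\frac{3w_0}{4}\,e^{-i\theta}\;,\qquad
w=\frac{\pi w_0\,e^{-i\theta}}{\pi+\theta}\;.
\label{wt}
\ee
The bracket in (\ref{action}) vanishes for every $h$, so $\tr(\cT\,db/dh)=0$.
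Therefore $\delta W/\delta h=\cT^x{}_y=-i\theta'(h)\,\cT^t{}_t$, which integrates
to
\be
W=\frac{3w_0}{4}\int d^4x\left[1-e^{-i\theta(h)}\right].
\label{Wt}
\ee

Next let $h=h(z)$ and $dX^z/dz=e^{i\varphi}$. The eigenvalues are now
$(0,h/2,-h/2,-i\varphi)$, and the $w$ equation is
$3\varphi^2+2\pi\varphi=2h^2$. Momentum conservation on boundary 2 gives
$\cT^z{}_z=w_0e^{i\varphi}/4$. As before,
$\cT^x{}_y=i\varphi'(h)\,\cT^z{}_z$, and so
\be
W=\frac{w_0}{4}\int d^4x\left[e^{i\varphi(h)}-1\right],\qquad
\varphi(h)=\tfrac13\left(\sqrt{\pi^2+6h^2}-\pi\right).
\label{Wz}
\ee

Both exponentials are generating functions of the Bessel polynomials \cite{KF},
\be
y_n(\alpha)=\sum_{j=0}^n\frac{(n+j)!}{(n-j)!\,j!}\left(\frac\alpha2\right)^j,\qquad
e^{(1-\sqrt{1-2\alpha v})/\alpha}=1+\sum_{n\ge1}y_{n-1}(\alpha)\frac{v^n}{n!}\;.
\ee
For (\ref{Wt}) one takes $(\alpha,v)=(-i/\pi,\,-ih^2/3\pi)$, and for (\ref{Wz})
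one takes $(3i/\pi,\,ih^2/\pi)$. The odd correlators vanish, and for every
$n\geq1$ we obtain
\begin{align}
G_{2n}\big|_{\mathbf k_j=0}&=\frac{sT}{4\pi}\,\frac{(2n)!}{n!}
\left(\frac{i}{3\pi}\right)^{n-1}y_{n-1}\!\left(-\frac i\pi\right),
\label{Gt}\\
G_{2n}\big|_{\omega_j=0}&=\frac{sT}{4\pi}\,\frac{(2n)!}{n!}
\left(-\frac{i}{\pi}\right)^{n-1}y_{n-1}\!\left(\frac{3i}\pi\right).
\label{Gz}
\end{align}
In particular $G_2=sT/2\pi$ and, at zero spatial momenta,
\be
\frac{G_4}{G_2}=\frac{2\,(1+i\pi)}{\pi^2}\;,\qquad
\frac{G_6}{G_2}=\frac{20\,(3+3i\pi-\pi^2)}{3\pi^4}\;.
\ee

\section{Leading corrections to Einstein gravity}

Let the bulk Lagrangian be $R+12+\cW$, where $\cW$ is a polynomial in the Weyl
tensor and is treated to first order. There are two cases of special interest.
For GB gravity, $\cW=\frac12\lambda_{GB}\,C_{ABCD}C^{ABCD}$. The Ricci terms of
the GB combination are removed by a field redefinition that only shifts $G_5$
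and the AdS radius, and neither of these appears in (\ref{action}). (The coupling
of \cite{BM} is $\epsilon=\lambda_{GB}/2$.) For $\mathcal N=4$ super-Yang--Mills
theory (SYM) at 't~Hooft coupling $\lambda$ \cite{GKT,GS},
\be
\cW=\gamma\left(C^{ABCD}C_{MBCN}+\tfrac12C^{ADBC}C_{MNBC}\right)
C_A{}^{RSM}C^N{}_{RSD}\;,\qquad \gamma=\frac{\zeta(3)}{8\lambda^{3/2}}\;.
\label{W4}
\ee

At first order, $\cW$ adds sources to the same radial equations. The induction of
Section~3 therefore goes through, and we only need the correction to the
homogeneous relation (\ref{match}).

On homogeneous metrics the bulk theory is a mechanical system with an $SL(4)$
symmetry, whose Noether charge is $\sqrt{-g_1}\,\cT$. The second relation in
(\ref{monodromy}) thus remains true. By (\ref{dW}), the on-shell action $S$ per
unit volume obeys $\delta S=\tr(\cT\delta b)$. Its Legendre transform
$J(\cT)=S-\tr(\cT b)$ then gives the matching relation in the form
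$b=-\partial J/\partial\cT$. By scale invariance, $J$ is homogeneous of degree
one. Matching and conservation are the stationarity conditions of
$\int\sqrt{-g_1}\,[\tr(\cT b)+J(\cT)]$, and so the first-order change in $W$ is
the integral of $\delta J$ over the uncorrected solution.

As usual for a Legendre transform, $\delta J$ at fixed $\cT$ is the perturbation
of the action evaluated on (\ref{kasner}). Put $Y=\sinh^22(\rho-\rho_h)$. Then
$\sqrt{-G}\,d\rho=\sqrt{-g_1}\,w\,dY/16$, and the contour from boundary 2 to
boundary 1 circles $Y=0$ counterclockwise. On this solution $\cW$ is rational in
$Y$ and falls at least as $Y^{-2}$, so the integral is a residue. To first order,
the corrected action is
\be
I=\int d^4x\,\sqrt{-g_1}\;w\left[-\tr(Pb)+\frac{i}{2\pi}\tr b^2+i\pi F(p)\right],
\qquad F=\frac18\Res_{Y=0}\cW\;,
\label{corr}
\ee
with $p=P-ib/\pi$. Since $\cT$ was held fixed, $w_0$ is the enthalpy density of
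the corrected theory.

We now evaluate the residue. It is polynomial in $p$, so we may take $p$ to be
diagonal. Let $e_k$ be the elementary symmetric functions of its eigenvalues,
with $e_1=1$ and $e_2=0$. By (\ref{K}), the eigenvalues of $K$ are
$H_\mu=(Y+2p_\mu)/\sqrt{Y(1+Y)}$. Let $E_k$ be their elementary symmetric
functions, with $E_2=6$. The Weyl tensor is diagonal on the coordinate planes,
with components $C_{AB}\equiv C^{AB}{}_{AB}$ (no sum) given by
\be
C_{\mu\nu}=1-H_\mu H_\nu\quad(\mu\neq\nu)\;,\qquad
C_{\rho\mu}=-\sum_{\nu\neq\mu}C_{\mu\nu}\;.
\ee
Two combinations will be needed:
\begin{align}
U&=24-2E_1E_3+8E_4=-\frac{32\,(e_3-4e_4)}{Y^2(1+Y)^2}\;,\nonumber\\
V&=E_4-1=\frac{16e_4+8e_3Y-Y^2}{Y^2(1+Y)^2}\;.
\label{UV}
\end{align}
For cyclic $(i,j,k)$, set $z_i=C_{ti}+C_{jk}$ and $d_i=C_{ti}-C_{jk}$. Then
$\sum z_i=0$, $\sum z_i^2=U$, $\sum z_i^4=U^2/2$ and $C_{ti}C_{jk}=z_i+V$, so that
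$d_i^2=z_i^2-4z_i-4V$. The four $C_{\rho\mu}$ are
$-\frac12(\pm d_1\pm d_2\pm d_3)$ with an even number of minus signs. It follows
that
\begin{align}
\sum_{\mu<\nu}C_{\mu\nu}^2&=U-6V\;,&
\sum_{\mu<\nu}C_{\mu\nu}^4&=\tfrac12U^2-4\sum z_i^3+(2-4V)U+6V^2\;,\nonumber\\
\sum_\mu C_{\rho\mu}^2&=U-12V\;,&
\sum_\mu C_{\rho\mu}^4&=\tfrac12U^2+4\sum z_i^3-(8+14V)U+84V^2\;.
\end{align}
With $\Sigma_k=\sum_{A<B}C_{AB}^k$, we have
\be
\Sigma_2=2U-18V\;,\qquad \Sigma_4=U^2-6U-18UV+90V^2\;.
\label{Sigma}
\ee

For GB gravity, $\cW=2\lambda_{GB}\Sigma_2$. For SYM, the contractions in
(\ref{W4}) give
\be
\frac{\cW}{\gamma}=2\sum_{A,B}C_{AB}^2N_{AB}+\sum_AN_{AA}^2-2\Sigma_4\;,\qquad
N_{AB}=\sum_MC_{AM}C_{MB}\;.
\ee
This equals $2\Sigma_4$, for the following reason. Symmetric $5\times5$ matrices
with zero diagonal and zero row sums form the representation $(3,2)$ of the
permutation group $S_5$. Its fourth symmetric power has character
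$(70,6,6,-2,0,2,0)$ on the classes of sizes $(1,10,15,20,20,30,24)$, and so there
are exactly two quartic invariants. For the black brane at $Y=0$,
$(\Sigma_2,\Sigma_4,\cW/\gamma)=(18,90,180)$. For
$C_{12}=C_{34}=-C_{13}=-C_{24}=1$, with the other entries zero, the values are
$(4,4,8)$. These two cases show that $\Sigma_2^2$ and $\Sigma_4$ form a basis and
that $\cW=2\gamma\Sigma_4$.

Writing $\Delta=e_3-4e_4$, the residues at $Y=0$ follow from (\ref{UV}):
\begin{gather}
\Res U=64\Delta\;,\qquad \Res V=8\Delta\;,\qquad \Res U^2=-20480\Delta^2\;,
\nonumber\\
\Res UV=-128\Delta-2560\Delta^2\;,\\
\Res V^2=-16e_3+128e_4-256e_3^2+2560e_3e_4-5120e_4^2\;.\nonumber
\end{gather}
Inserting them in (\ref{Sigma}), we find
\begin{align}
F_{GB}&=-4\lambda_{GB}\,(e_3-4e_4)\;,\label{FGB}\\
F_{SYM}&=40\gamma\left(3e_3+24e_4+16e_3^2+160e_3e_4-320e_4^2\right).\label{FSYM}
\end{align}
These two polynomials contain the leading corrections to all the $n$-point
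functions.

To extract correlators, let $a$ be the traceless part of $b$ in the space
orthogonal to $u$, and define
\be
\tr(Pb)=\frac{i\pi}{2}\chi\;,\qquad A_2=\frac{\tr a^2}{\pi^2}\;,\qquad
A_3=\frac{i\tr a^3}{\pi^3}\;.
\ee
When $[P,b]=0$, the eigenvalues of $p$ are $1+\chi/2$ and $-\chi/6-ia_j/\pi$, and
the $w$ equation reads
\be
\chi+\tfrac13\chi^2=A_2+2F\;.
\label{chi}
\ee
Inside $F$ we may use the uncorrected equation, which gives
\be
e_3=\frac\chi2+\frac{5\chi^2}{12}+\frac{5\chi^3}{54}+\frac{A_3}{3}\;,\qquad
e_4=\left(1+\frac\chi2\right)\left(\frac{A_3}{3}-\frac{\chi^2}{12}
-\frac{7\chi^3}{216}\right).
\label{e34}
\ee
For the source $h(t)$ one has $A_3=0$ and $\chi=3\theta/2\pi$. By (\ref{wt}), the
generating function of all the corrected $G_{2n}$ at zero spatial momenta is
\be
W=w_0\int d^4x\left[\frac34\left(1-e^{-i\theta}\right)
+\frac{i\pi^2e^{-i\theta}}{\pi+\theta}\,F\right],
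\label{Wtcorr}
\ee
with $\theta$ as in (\ref{theta}).

For general sources we solve (\ref{chi}) as
$\chi=c_2A_2+c_3A_3+c_4A_2^2+O(a^5)$. If $F=r_1e_3+r_2e_4+r_3e_3^2+\cdots$, then
(\ref{e34}) gives $c_2=1+r_1$, $c_3=\frac23(r_1+r_2)$ and
$c_4=-\frac13-\frac16(r_1+r_2)+\frac12r_3$. That is,
\be
\begin{array}{l|ccc}
 & c_2 & c_3 & c_4\\ \hline
\text{Einstein} & 1 & 0 & -\frac13\\[2pt]
\text{GB} & 1-4\lambda_{GB} & 8\lambda_{GB} & -\frac13-2\lambda_{GB}\\[2pt]
\text{SYM} & 1+120\gamma & 720\gamma & -\frac13+140\gamma
\end{array}
\label{table}
\ee
The field equations state that $b$ lies on a hypersurface and that $\cT$ is
normal to it and conserved. They do not depend on the function used to define the
hypersurface. After a redefinition of $w$ we may therefore use
\be
I=\frac{i\pi}{2}\int\!\sqrt{-g_1}\;w
\left[-\chi+c_2A_2+c_3A_3+c_4A_2^2+O(a^5)\right].
\label{landau}
\ee

Let us compute $G_4$ for a general source $h(t,z)$. We choose coordinates in
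which the points identified by $X$ are $x\pm\xi/2$, and absorb the Jacobian in
$w$. The $(t,z)$ block of $\frac12\log(\hat g_2^{-1}g_1)$ is then
$\partial_{(\mu}\xi_{\nu)}+O(\xi^3)$, so the term of $I$ linear in the fields is
a total derivative. The fields $\xi$, $w-w_0$ and $u^z$ are of order $h^2$.
Through order $h^4$,
\be
\tr a^2=\tfrac12h^2+\tfrac14\,\xi^\mu\partial_\mu h^2+\tfrac23(\partial_z\xi^z)^2\;,
\qquad \tr a^3=-\tfrac12h^2\,\partial_z\xi^z\;.
\label{a23}
\ee
At this order $u^z$ and $w-w_0$ are Lagrange multipliers. They impose
\be
\partial_t\xi^z=\partial_z\xi^t\;,\qquad
3\,\partial_t\xi^t-\partial_z\xi^z=\frac{ic_2}{\pi}h^2\;.
\ee
For a Fourier component of $h^2$ with momentum $(\Omega,q)$, the solution is
\be
\partial_z\xi^z=\frac{ic_2}{\pi}D\,h^2\;,\qquad
\partial_\mu\xi^\mu=\frac{ic_2}{3\pi}(1+4D)\,h^2\;,\qquad
D=\frac{q^2}{3\Omega^2-q^2}\;.
\ee
We substitute this in (\ref{landau}) and integrate the second term of $\tr a^2$
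by parts. Each of the three pairings of four waves occurs eight times in
$h^2\cdot h^2$. The result is
\be
G_4=\frac{sT}{\pi^3}\sum_{j=2}^4\left[-c_4-2c_2c_3D_{j}+\frac83c_2^3D_{j}^2
+\frac{i\pi}{3}c_2^2\,(1+4D_{j})\right],
\label{G4}
\ee
where $D_j$ is $D$ evaluated on $k_1+k_j$. For Einstein gravity this agrees with
(\ref{Gt}) at $D_j=0$ and with (\ref{Gz}) at $D_j=-1$. At $D_j=0$ it also agrees
with the expansion of (\ref{Wtcorr}).

Putting the sources $\pm h/2$ on the two branches removes the term
$\xi^\mu\partial_\mu h^2$ from (\ref{a23}). The fully symmetrized four-point
function is therefore the real part of (\ref{G4}). Its term linear in $D_j$ is
absent for Einstein gravity and present for both corrected theories. So the
corrections do change the momentum dependence, as proposed in \cite{BM}, and they
do so already at degree zero.

\section{Contact with hydrodynamics}

No transport coefficient was used above. The known ones provide independent tests
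of the prescription and of the algebra.

Take homogeneous spatial metrics $e^{2\alpha_1(t)}$ and $e^{2\alpha_2(t)}$, with
$\alpha_{1,2}$ diagonal and traceless. The energy density changes only at second
order in the sources, and this first affects $W$ at fourth order. Through cubic
order, $W$ is thus a local functional of $a=\alpha_1-\alpha_2$ and of the shear
$\sigma=\dot\alpha_1+\dot\alpha_2$. By (\ref{landau}), its terms without
derivatives are $\frac{iw_0}{2\pi}c_2\tr a^2-\frac{w_0}{2\pi^2}c_3\tr a^3$.

Count $a$ and $\beta\sigma$ as being of the same order. To leading order, the
Kubo--Martin--Schwinger symmetry combined with time reversal acts as
$a\to a+i\beta\sigma/2$, $\sigma\to-\sigma$ \cite{CGL,GCL}. The invariant
polynomials are those that are even in $\sigma$ at fixed $a+i\beta\sigma/4$.
Since $W$ must also vanish at $a=0$, each of the two terms has a unique
completion:
\be
\frac{iw_0c_2}{2\pi}\tr\!\left[a\left(a+\tfrac i2\beta\sigma\right)\right]
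-\frac{w_0c_3}{2\pi^2}\tr\!\left[a\left(a+\tfrac i4\beta\sigma\right)
\left(a+\tfrac i2\beta\sigma\right)\right].
\ee
The part linear in $a$ is $\tr(\Pi a)$. On these metrics the constitutive
relation of \cite{BRSSS} makes $\Pi$ the traceless part of
$-\eta\sigma+(\eta\tau_\Pi-\frac\kappa2)\dot\sigma+(\lambda_1-\frac\kappa2)\sigma^2$.
Comparing the coefficients of $\sigma$ and $\sigma^2$, we find
\be
\frac\eta s=\frac{c_2}{4\pi}\;,\qquad
\kappa-2\lambda_1=-\frac{c_3\,s}{8\pi^2T}\;.
\ee

The first relation and (\ref{table}) give $4\pi\eta/s=1-4\lambda_{GB}$ and
$1+120\gamma$. These are the known values \cite{Brigante,Buchel}.

The second relation tests the nonlinear terms. For SYM, $s=\pi^2N^2T^3/2$ at
leading order, and we obtain $\kappa-2\lambda_1=-45\gamma N^2T^2$. The values
collected in Eqs.~(10) and (11) of \cite{GS} are
\be
\kappa=\frac{N^2T^2}{8}(1-10\gamma)\;,\qquad
\lambda_1=\frac{N^2T^2}{16}(1+350\gamma)\;,
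\ee
and they give the same result. For GB gravity we obtain
$\kappa-2\lambda_1=-\lambda_{GB}s/\pi^2T$. Equations (70) and (71) of \cite{GS}
give $-2\lambda_{GB}r_+^2/\kappa_5^2$, where $s=2\pi r_+^3/\kappa_5^2$ and
$T=r_+/\pi$ at leading order. These also agree.

The double pole in (\ref{G4}) can be checked too. It should come from
fluctuations of the energy density, which modulate the noise strength
$G_2=2\eta T$. The derivative of $G_2$ with respect to the energy density is
$2c_2/3\pi$. In linearized fluctuating hydrodynamics, the symmetrized
energy-density correlator away from the sound peak is $24\eta TD^2$. The exchange
contribution is $(2c_2/3\pi)^2\,24\eta TD^2=8c_2^3sTD^2/3\pi^3$, as in
(\ref{G4}).

The coefficient $c_4$ and its successors are non-Gaussian noise couplings, which
these checks do not determine. For Einstein gravity, (\ref{chi}) gives all of
them in terms of Catalan numbers:
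\be
\chi=\sum_{n\ge0}\frac{1}{n+1}\binom{2n}{n}\left(-\frac13\right)^nA_2^{\,n+1}\;.
\ee
Every coupling that contains $\tr a^3$ vanishes. The known Einstein relation
$\kappa=2\lambda_1$ is the first member of this infinite set of identities.

\section{Scales, couplings and kinematics}

Our results are the leading terms at large $N$, and at small $k/T$ with $n$ and
the ratios of the momenta held fixed. Terms quadratic in the momenta, such as
those of \cite{BM}, are smaller by a factor of order $k^2/T^2$. We have not
computed such subleading terms, and at $n=3$ Ref.~\cite{ACV} goes further than we
do in the gradient expansion. At our order the fully retarded functions are those
of an ideal fluid. The new information is in the other orderings.

The constants (\ref{Gt}) and (\ref{Gz}) cannot be removed by counterterms, since
they are proportional to $T^4$. Their values refer to the parametrization
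(\ref{tensor}), whereas the action (\ref{action}) is independent of how the
metrics are parametrized. We claim the closed forms only as generating functions.
For a large finite source, another saddle may dominate. Near the poles excluded
by (\ref{generic}), viscous damping has to be resummed.

The four-point function is more sensitive to the corrections than is $\eta/s$. At
zero spatial momenta,
\be
\frac{\pi^2}{2}\,\frac{{\rm Re}\,G_4}{G_2}=-\frac{3c_4}{c_2}=
\begin{cases}1+10\lambda_{GB}&\text{for GB gravity,}\\
1-540\gamma&\text{for SYM.}\end{cases}
\ee
The relative shift is $-5/2$ times that of $\eta/s$ in the first case and $-9/2$
times in the second. The two corrections can thus be distinguished even when they
give the same viscosity. However, $540\gamma\approx81\lambda^{-3/2}$ is small
only for $\lambda\gg20$. At the value $\lambda\sim10$ often quoted for the
quark--gluon plasma, first-order perturbation theory is not reliable, and we make
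no quantitative prediction for heavy-ion collisions.

\section{Conclusion}

We have obtained the hydrodynamic limit of all the connected stress-tensor
correlators on the thermal Schwinger--Keldysh contour, at generic momenta, for
Einstein gravity and for its leading corrections. For Einstein gravity the answer
is the action (\ref{action}), which is the Kasner condition $\tr p^2=1$ imposed
by a Lagrange multiplier. A correction polynomial in the Weyl tensor adds a
single residue, which we have evaluated for GB gravity and for $\mathcal N=4$ SYM.
The next order in $k/T$ for general $n$, and the behavior on the sound and shear
poles, remain open.

\begin{thebibliography}{99}

\bibitem{PSS} G.~Policastro, D.~T.~Son and A.~O.~Starinets,
``The shear viscosity of strongly coupled $\mathcal N=4$ supersymmetric
Yang--Mills plasma,'' arXiv:hep-th/0104066.

\bibitem{BM} R.~Brustein and A.~J.~M.~Medved, ``Universal stress-tensor
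correlation functions of strongly coupled conformal fluids,'' arXiv preprint
(July 2012).

\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani,
``Nonlinear fluid dynamics from gravity,'' arXiv:0712.2456.

\bibitem{BRSSS} R.~Baier, P.~Romatschke, D.~T.~Son, A.~O.~Starinets and
M.~A.~Stephanov, ``Relativistic viscous hydrodynamics, conformal invariance, and
holography,'' arXiv:0712.2451.

\bibitem{AVWX} P.~Arnold, D.~Vaman, C.~Wu and W.~Xiao, ``Second order
hydrodynamic coefficients from 3-point stress tensor correlators via AdS/CFT,''
arXiv:1105.4645.

\bibitem{CGL} M.~Crossley, P.~Glorioso and H.~Liu, ``Effective field theory of
dissipative fluids,'' arXiv:1511.03646.

\bibitem{JK} A.~Jain and P.~Kovtun, ``Late time correlations in hydrodynamics:
beyond constitutive relations,'' arXiv:2009.01356.

\bibitem{BDD} M.~Blake, A.~Das and R.~A.~Davison, ``Dissipative hydrodynamic
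actions and horizon symmetries in gravity,'' arXiv:2607.00866.

\bibitem{BS} Y.~Bu and X.~Sun, ``Holographic derivation of effective action for a
dissipative neutral fluid,'' arXiv:2503.03374.

\bibitem{ACV} M.~Ammon, L.~Chawla and J.~Virrueta, ``Non-Gaussian fluid effective
actions from holography,'' arXiv:2612.19259.

\bibitem{Ren} J.~Ren, ``Asymptotically AdS spacetimes with a timelike Kasner
singularity,'' arXiv:1603.08004.

\bibitem{dBHP} J.~de Boer, M.~P.~Heller and N.~Pinzani-Fokeeva, ``Effective
actions for relativistic fluids from holography,'' arXiv:1504.07616.

\bibitem{CGLW} M.~Crossley, P.~Glorioso, H.~Liu and Y.~Wang, ``Off-shell
hydrodynamics from holography,'' arXiv:1504.07611.

\bibitem{GCL} P.~Glorioso, M.~Crossley and H.~Liu, ``A prescription for
holographic Schwinger--Keldysh contour in non-equilibrium systems,''
arXiv:1812.08785.

\bibitem{SSS} P.~Saad, S.~H.~Shenker and D.~Stanford, ``A semiclassical ramp in
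SYK and in gravity,'' arXiv:1806.06840.

\bibitem{CJ} J.~Cotler and K.~Jensen, ``A precision test of averaging in
AdS/CFT,'' arXiv:2205.12968.

\bibitem{RSW} K.~Rajagopal, B.~Scheihing-Hitschfeld and U.~A.~Wiedemann,
``Dynamics of heavy quarks in strongly coupled $\mathcal N=4$ SYM plasma,''
arXiv:2501.06289.

\bibitem{dHSS} S.~de Haro, S.~N.~Solodukhin and K.~Skenderis, ``Holographic
reconstruction of spacetime and renormalization in the AdS/CFT correspondence,''
arXiv:hep-th/0002230.

\bibitem{KF} H.~L.~Krall and O.~Frink, ``A new class of orthogonal polynomials:
the Bessel polynomials,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 65} (1949) 100.

\bibitem{GKT} S.~S.~Gubser, I.~R.~Klebanov and A.~A.~Tseytlin, ``Coupling
constant dependence in the thermodynamics of $\mathcal N=4$ supersymmetric
Yang--Mills theory,'' arXiv:hep-th/9805156.

\bibitem{GS} S.~Grozdanov and A.~O.~Starinets, ``On the universal identity in
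second order hydrodynamics,'' arXiv:1412.5685.

\bibitem{Brigante} M.~Brigante, H.~Liu, R.~C.~Myers, S.~Shenker and S.~Yaida,
``Viscosity bound violation in higher derivative gravity,'' arXiv:0712.0805.

\bibitem{Buchel} A.~Buchel, ``Resolving disagreement for $\eta/s$ in a CFT plasma
at finite coupling,'' arXiv:0805.2683.

\end{thebibliography}

\end{document}
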